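# Two-sided sharp oracle inequalities for structured sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen van de Geer's sharp oracle inequality for the prediction error of norm-penalized least squares and prove a converse. For the Lasso, the group Lasso with or without overlaps, and polyhedral cone penalties, our oracle bound is within one logarithmic factor of the true risk. This holds for every design, every signal and every tuning parameter. The logarithm cannot be removed.

## 1. Setting and previous results

Let $y=\mu+\varepsilon$, where $\mu\in\mathbb R^n$ is arbitrary and $\varepsilon\sim N(0,\sigma^2I)$. Fix $X\in\mathbb R^{n\times p}$, $\lambda>0$, and a norm $\Omega$ with dual norm $\Omega_*$. Put
$$\hat\beta\in\arg\min_b\{\|y-Xb\|^2+2\lambda\Omega(b)\},\qquad f=X\hat\beta,$$
$$R=\mathbb E\|f-\mu\|^2,\qquad V=\mathbb E\|f-\mathbb Ef\|^2\le R.$$
Euclidean norms are unnormalized. The letter $C$ denotes universal constants.

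Van de Geer [1, Theorem 4.1], extending [2], calls a set $S$ *allowed* if $\Omega(b)\ge\Omega(b_S)+\Omega^{S^c}(b_{S^c})$ for some norm $\Omega^{S^c}$ and all $b$. Let $\lambda^S=\Omega_*((X^\top\varepsilon)_S)$ and $\lambda^{S^c}=\Omega^{S^c}_*((X^\top\varepsilon)_{S^c})$. If $\beta$ is supported on an allowed set $S$ and $\lambda>\lambda^{S^c}$, her prediction bound is
$$\|f-\mu\|^2\le\|X\beta-\mu\|^2+(\lambda+\lambda^S)^2\Gamma_S^2.\tag{1}$$
Here $\Gamma_S$ is the supremum of $\Omega(h_S)/\|Xh\|$ on the cone $(\lambda-\lambda^{S^c})\Omega^{S^c}(h_{S^c})\le(\lambda+\lambda^S)\Omega(h_S)$.

**Upper bounds.** Later work refined the compatibility constant [3], allowed smaller $\lambda$ [4], gave bounds in expectation [5], and removed decomposability [6]. A remainder that needs no assumptions comes from Oymak and Hassibi [7]. Define
$$K=\{v:\Omega_*(X^\top v)\le\lambda\},\qquad F_\beta=\{v\in K:\langle v,X\beta\rangle=\lambda\Omega(\beta)\},$$
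and $D(\beta)=\mathbb E\operatorname{dist}^2(\varepsilon,F_\beta)$. Their argument, given for $X=I$ and $\mu=\beta$, extends to
$$R\le\inf_\beta\{\|X\beta-\mu\|^2+D(\beta)\}.\tag{2}$$
We regard (2) as known.

**Lower bounds.** Such inequalities are known to be tight in particular regimes:

- vanishing noise [7];
- specially chosen large signals [8];
- beta-min conditions [9];
- general signals for the Lasso under a random Gaussian design with diagonal covariance, where Lecué and Shang [10] obtain matching rates up to constants.

Chatterjee [11] and Bellec [12] characterize the error as the maximizer of a process localized at $\mu$. This does not determine whether an oracle bound is tight. I know of no earlier converse that holds for every fixed design and every signal.

## 2. Results

For $v\in K$ let $\operatorname{gap}(\beta,v)=\lambda\Omega(\beta)-\langle v,X\beta\rangle\ge0$. Define
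$$\Phi(\beta,e)=\min_{v\in K}\{\|e-v\|^2+2\operatorname{gap}(\beta,v)\},$$
$$\Psi(\beta)=\inf_{A\in\mathbb R^{p\times n}}\{\sigma^2\|XA\|_F^2+\mathbb E\,\Phi(\beta+A\varepsilon,\varepsilon)\},$$
$$\mathcal O=\inf_\beta\{\|X\beta-\mu\|^2+\Psi(\beta)\}.$$
The remainder $\Psi$ does not depend on $\mu$.

Say that $\Omega$ has **type $(N,d)$** if $\Omega_*(w)=\max_{t\le N}\|U_t^\top w\|$ for some matrices $U_t\in\mathbb R^{p\times d}$. The examples in [1] fit as follows.

- The $\ell_1$-norm has type $(p,1)$.
- The group Lasso with $N$ groups of size at most $d$ has type $(N,d)$. So does the overlapping group Lasso, to which (1) does not usefully apply [1, §5.5].
- The cone penalty of [1, §5.3] has type $(N,p)$ when the cone has $N$ extreme rays.

For such a norm and $\eta\in[0,\infty)^N$, write
$$L=\log(eNd),\quad Q_t=XU_tU_t^\top X^\top,\quad Q_\eta=\sum_t\eta_tQ_t,\quad H_\eta=I-(I+Q_\eta)^{-1}.$$

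**Theorem 1.** Let $X,\mu,\lambda,\sigma$ be arbitrary.

(a) For every norm, $R\le\mathcal O$. For each $\beta$, $\Phi(\beta,\varepsilon)$ is at most the remainder in (1) whenever (1) applies, and $\Psi(\beta)\le\mathbb E\Phi(\beta,\varepsilon)\le D(\beta)$.

(b) For every norm of type $(N,d)$,
$$\boxed{R\le\mathcal O\le C\log(eNd)\,R.}$$

(c) For such a norm, let $\eta^*\ge0$ minimize the deterministic convex function
$$\bar J(\eta)=\mu^\top(I+Q_\eta)^{-1}\mu+\sigma^2\operatorname{tr}(I+Q_\eta)^{-1}+\lambda^2\|\eta\|_1.$$
Then $f$ is close to a fixed ridge estimator: $\mathbb E\|f-H_{\eta^*}y\|^2\le CL(V+\sigma^2)$.

For the Lasso, even (2) is always tight up to a logarithm, and sparse comparators suffice.

**Theorem 2.** For $\Omega=\|\cdot\|_1$, $L=\log(ep)$ and all $X,\mu,\lambda,\sigma$,
$$R\le\inf_\beta\{\|X\beta-\mu\|^2+D(\beta)+\sigma^2L\|\beta\|_0\}\le CLR.$$

**Theorem 3.**

(a) For all large $p$ there is a Lasso problem with $\mathcal O\ge\frac1{18}R\log p$. Thus the logarithm in Theorems 1 and 2 is necessary.

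(b) For each $q\ge2$ there is a problem of type $(1,q+1)$, with $X=I$ and $\sigma=1$, in which $R\le18$ and $\mathcal O\le C\log q$. In it, the right sides of (1) and (2) are at least $q$. Moreover, suppose that a function $B$ satisfies $\|f-\mu\|^2\le\|X\beta-\mu\|^2+B(\beta,\varepsilon)$ for all values of $\mu,\beta,\varepsilon$. Then in this problem
$$\inf_\beta\{\|X\beta-\mu\|^2+\mathbb EB(\beta,\varepsilon)\}\ge\sqrt q/14-3.$$

So no refinement of the remainder in (1), evaluated at a fixed comparator, can satisfy Theorem 1(b). This is why $\Psi$ includes the matrix $A$.

Theorem 2 also gives comparisons that hold at each design and signal.

**Corollary.** Let $R$ be the Lasso risk at any fixed $\lambda$.

(i) Best subset selection with penalty $C\sigma^2L\|b\|_0$ has risk at most $C'(LR+\sigma^2)$.

(ii) Let $c\ge1$, and suppose $\mathbb E\varphi(\tilde\varepsilon)\le\mathbb E\varphi(c\varepsilon)$ for all convex $\varphi$. Then the Lasso with noise $\tilde\varepsilon$ and parameter $c\lambda$ has risk at most $Cc^2LR$.

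**What is new, and scope.** Theorem 1(a) is a short consequence of the standard basic inequality [4, Lemma A.2], applied to comparators that are affine in the noise. The main contributions are the converses and their sharpness. The converse in Theorem 1 uses Gaussian noise and finite type, which excludes the nuclear norm. I do not know whether the term $\log d$ is necessary. The additional estimation-error bound in [1] is not addressed.

By scaling, we take $\sigma=1$ in all proofs. We use three standard facts [5]: the residual $r=y-f$ is the projection of $y$ onto $K$; $\langle r,f\rangle=\lambda\Omega(\hat\beta)$; and $y\mapsto f$ is 1-Lipschitz. Note that $f-\mu=\varepsilon-r$.

## 3. Proof of Theorem 1(a)

Let $g=X\beta$ and $v\in K$. Since $\langle r-v,f\rangle\ge0$ and $\langle r,g\rangle\le\lambda\Omega(\beta)$, we have $\langle r-v,f-g\rangle\ge-\operatorname{gap}(\beta,v)$. Hence
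$$\|f-\mu\|^2-\|g-\mu\|^2=2\langle\varepsilon-r,f-g\rangle-\|f-g\|^2\le\|\varepsilon-v\|^2+2\operatorname{gap}(\beta,v).$$
Thus, for every $\beta$ and every value of the noise,
$$\|f-\mu\|^2\le\|X\beta-\mu\|^2+\Phi(\beta,\varepsilon).\tag{3}$$
By definition,
$$\mathcal O=\inf_{b=\beta+A\varepsilon}\mathbb E\big[\|Xb-\mu\|^2+\Phi(b,\varepsilon)\big],\tag{4}$$
so $R\le\mathcal O$. Taking $A=0$ and then $v\in F_\beta$ gives $\Psi(\beta)\le\mathbb E\Phi(\beta,\varepsilon)\le D(\beta)$.

Next we show that
$$\Phi(\beta,e)=\max_h\{2\langle e,Xh\rangle-\|Xh\|^2+2\lambda\Omega(\beta)-2\lambda\Omega(\beta+h)\}.\tag{5}$$
The inequality "$\ge$" follows from $\|e-v\|^2\ge2\langle e-v,Xh\rangle-\|Xh\|^2$ and $\langle v,X(\beta+h)\rangle\le\lambda\Omega(\beta+h)$. Both are equalities when $\beta+h$ and $v$ are the estimator and residual for the data $X\beta+e$.

Under the hypotheses of (1), the expression in (5) at $e=\varepsilon$ is at most
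$$2(\lambda+\lambda^S)\Omega(h_S)-2(\lambda-\lambda^{S^c})\Omega^{S^c}(h_{S^c})-\|Xh\|^2.$$
This is nonpositive outside the cone and at most $(\lambda+\lambda^S)^2\Gamma_S^2$ inside it. ∎

## 4. The variance controls the number of active groups

Let $\Omega$ have type $(N,d)$, so that $K=\{v:v^\top Q_tv\le\lambda^2\text{ for all }t\}$. The origin is strictly feasible. The KKT conditions and Carathéodory's theorem therefore give $\hat\eta\ge0$, with support $\hat S$, such that
$$f=Q_{\hat\eta}r,\qquad r^\top Q_tr=\lambda^2\ \ (t\in\hat S),\qquad (Q_tr)_{t\in\hat S}\text{ are linearly independent}.\tag{6}$$
Fix any measurable choice, for example the first admissible support in a fixed ordering. Put
$$s=|\hat S|,\qquad \hat H=H_{\hat\eta},\qquad \xi=f-\mathbb Ef.$$
Then $f=\hat Hy$.

Define $J(\eta,z)=z^\top(I+Q_\eta)^{-1}z+\lambda^2\|\eta\|_1$. For all $\eta\ge0$ and all $z$,
$$\operatorname{dist}^2(z,K)\ge\min_v\{\|z-v\|^2+v^\top Q_\eta v-\lambda^2\|\eta\|_1\}=\|z\|^2-J(\eta,z).\tag{7}$$
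By (6), equality holds at $(\hat\eta,y)$.

For a symmetric matrix $0\preceq H\preceq I$, let $\tau_k(H)$ be the sum of its eigenvalues other than the $k$ largest.

**Lemma 1.** $\mathbb Es\le\mathbb E[\langle\varepsilon,\xi\rangle-\tau_s(\hat H)]$.

*Proof.* The Lipschitz map $f=\frac12\nabla\operatorname{dist}^2(\cdot,K)$ has a Jacobian $f'$ at almost every $y$. Fix such a $y$. By (7), the function $z\mapsto\operatorname{dist}^2(z,K)-z^\top\hat Hz$ is minimal at $y$. Hence $h^\top f'h\ge h^\top\hat Hh$ for all $h$.

For $t\in\hat S$ and small $|u|$, the point $y+uQ_tr$ still projects to $r$. So $f'$ is the identity on an $s$-dimensional subspace. Compute the trace on this subspace and on its orthogonal complement. Ky Fan's principle gives $\operatorname{tr}f'\ge s+\tau_s(\hat H)$. Stein's identity $\mathbb E\operatorname{tr}f'=\mathbb E\langle\varepsilon,\xi\rangle$ completes the proof. ∎

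Fix $\theta\ge1$ and $\gamma\in\{0,1\}$. With $z=H\varepsilon+a$, define
$$T_k(H,a)=(1+\gamma)\langle\varepsilon,z\rangle-\gamma\,\varepsilon^\top H\varepsilon-\tau_k(H)-2\theta\|z\|^2.$$

**Lemma 2.** For deterministic $0\preceq H\preceq I$ and $a\in\mathbb R^n$, we have $\mathbb Ee^{\theta T_k(H,a)}\le2^k$.

*Proof.* Diagonalize $H$. Apart from $e^{-\theta\tau_k(H)}$, the expectation is a product of one-dimensional integrals. For the eigenvalue $h_i$, put $u=\theta h_i$ and $w=ux+\theta a_i$. The corresponding factor is $(2\pi)^{-1/2}\int e^{P(x)}dx$, where
$$P(x)=-x^2/2+(1+\gamma)xw-2w^2-\gamma ux^2\le0.$$
The leading coefficient of $P$ is $-\alpha/2$, where
$$\alpha=1-2u+4u^2\ge\max(3/4,e^{-2u}).$$
So the factor is at most $\alpha^{-1/2}\le\min(2,e^u)$. Use the bound $2$ for the $k$ largest eigenvalues and $e^u$ for the others. ∎

**Proposition 3.** Both $\mathbb Es$ and $\mathbb E[2\langle\varepsilon,\xi\rangle-\varepsilon^\top\hat H\varepsilon-\operatorname{tr}\hat H]$ are at most $CL(V+1)$.

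*Proof.* All these quantities depend only on components in the range of $X$. We may therefore work in dimension $q=\operatorname{rank}X\le Nd$, and assume $q\ge1$. The Lipschitz property gives $V\le q$. Put $a_\eta=H_\eta\mu-\mathbb Ef$, so that $\xi=\hat H\varepsilon+a_{\hat\eta}$.

*Discretization.* We use Warren's theorem in the form allowing zeros [13]: $M$ polynomials of degree at most $q$ in $k$ real variables realize at most $(CqM)^k$ sign vectors.

Fix $S\subseteq\{1,\dots,N\}$ and an integer $j\ge1$. Consider those $\eta$ with support $S$ and $\|a_\eta\|\le j$. Each entry of $(H_\eta,a_\eta)$ lies in $[-j,j]$. It is a ratio of polynomials in $\eta$ of degree at most $q$, with denominator $\det(I+Q_\eta)>0$.

Comparing every entry with every multiple of $q^{-2}$ in $[-j,j]$ requires at most $6jq^4$ polynomials. Choose one representative for each sign vector that occurs. This gives a deterministic family $\mathcal N_{S,j}$ of at most $(C_1jq^5)^{|S|}$ pairs. Each $\eta$ under consideration has a representative $(H,a)\in\mathcal N_{S,j}$ with
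$$\|H-H_\eta\|_F\le1/q,\qquad\|a-a_\eta\|\le1/q.$$

*Union bound.* By Lemma 2, the variable
$$Z=\sum_{S,j}j^{-2}(C_1jq^5N)^{-|S|}\sum_{(H,a)\in\mathcal N_{S,j}}e^{\theta T_{|S|}(H,a)}$$
has mean at most $2(1+2/N)^N\le2e^2$. Let $\hat\jmath=1+\lfloor\|a_{\hat\eta}\|\rfloor$, and let $(H,a)\in\mathcal N_{\hat S,\hat\jmath}$ represent $\hat\eta$. Then
$$\theta T_s(H,a)\le\log Z+s\log(C_1q^5N)+(s+2)\log\hat\jmath.$$
We have $\hat\jmath\le1+\|\xi\|+\|\varepsilon\|$, so $\mathbb E\hat\jmath\le3\sqrt q$. Also $\log\hat\jmath\le\log(Nq)+\hat\jmath/(Nq)$ and $s+2\le3N$. With Jensen's inequality for $\log Z$, this gives
$$\theta\,\mathbb ET_s(H,a)\le CL(\mathbb Es+1).$$

*Rounding error.* Put $\rho=(1+\|\varepsilon\|)/q$. Then $\|H\varepsilon+a-\xi\|\le\rho$ and $\mathbb E\rho^2\le4/q$. Weyl's inequality gives $|\tau_s(H)-\tau_s(\hat H)|\le1$. Therefore
$$|T_s(\hat H,a_{\hat\eta})-T_s(H,a)|\le2\rho\|\varepsilon\|+\|\varepsilon\|^2/q+1+2\theta\rho(2\|\xi\|+\rho),$$
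and the right side has mean at most $22\theta$. So for a universal $C_0\ge1$,
$$\mathbb E\big[(1+\gamma)\langle\varepsilon,\xi\rangle-\gamma\,\varepsilon^\top\hat H\varepsilon-\tau_s(\hat H)\big]\le2\theta V+C_0\theta+\frac{C_0L}{\theta}(\mathbb Es+1).\tag{8}$$

Choose $\theta=2C_0L$. With $\gamma=0$, Lemma 1 and (8) give
$$\mathbb Es\le2\theta V+C_0\theta+(\mathbb Es+1)/2,$$
which proves the first claim. The second follows from (8) with $\gamma=1$, because $\tau_s(\hat H)\le\operatorname{tr}\hat H$. ∎

## 5. Proof of Theorem 1(b) and (c)

For fixed $\eta$ we have $\bar J(\eta)=\mathbb EJ(\eta,y)$. Expanding $y=\mu+\varepsilon$ gives
$$\bar J(\hat\eta)-J(\hat\eta,y)=(\|\mu\|^2+n-\|y\|^2)+2\langle\varepsilon,f\rangle-\varepsilon^\top\hat H\varepsilon-\operatorname{tr}\hat H.$$
The first term has mean zero, and $\mathbb E\langle\varepsilon,f\rangle=\mathbb E\langle\varepsilon,\xi\rangle$. Since $\bar J(\eta^*)\le\bar J(\hat\eta)$, Proposition 3 yields
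$$\Delta:=\mathbb E[J(\eta^*,y)-J(\hat\eta,y)]\le CL(V+1).$$

Define
$$v=(I+Q_{\eta^*})^{-1}y,\qquad b=\sum_t\eta_t^*U_tU_t^\top X^\top v,\qquad g=Xb=H_{\eta^*}y.$$
The vector $b$ is affine in $\varepsilon$. Since $\Omega(U_tx)\le\|x\|$ and $2\lambda\|x\|\le\|x\|^2+\lambda^2$,
$$\|y-g\|^2+2\lambda\Omega(b)\le\|v\|^2+v^\top Q_{\eta^*}v+\lambda^2\|\eta^*\|_1=J(\eta^*,y).$$
Equality in (7) gives $J(\hat\eta,y)=\|r\|^2+2\langle r,f\rangle$. Hence
$$\|y-g\|^2+2\langle r,g\rangle=J(\hat\eta,y)+\|f-g\|^2.$$
Subtracting and taking expectations, we obtain
$$\mathbb E\|f-g\|^2+2\,\mathbb E\operatorname{gap}(b,r)\le\Delta.$$
This proves (c).

Now use $b$ in (4), and bound $\Phi$ with the point $r\in K$:
$$\mathcal O\le\mathbb E\|g-\mu\|^2+R+2\,\mathbb E\operatorname{gap}(b,r)\le3R+2\Delta.$$
This proves (b) when $R\ge1/4$. The next lemma covers the remaining case.

**Lemma 4.** If $R\le1/4$, then $\|\mu\|^2+D(0)\le5R$.

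*Proof.* Since $r\in K=F_0$, we have $D(0)\le R$. Suppose $\mu\ne0$ and put $e=\mu/\|\mu\|$. Almost everywhere, $\|f\|=\operatorname{dist}(y,K)$ has gradient $u=f/\|f\|$, with $u=0$ when $f=0$.

If $f\ne0$, then $\|u-e\|\le2\|f-\mu\|/\|\mu\|$. So in both cases $\langle e,u\rangle\ge1-2\|f-\mu\|^2/\|\mu\|^2$. By Stein's identity,
$$1-\frac{2R}{\|\mu\|^2}\le\mathbb E\langle e,u\rangle=\mathbb E\big[\langle e,\varepsilon\rangle(\|f\|-\|\mu\|)\big]\le\sqrt R\le\frac12.$$
Thus $\|\mu\|^2\le4R$. ∎

## 6. The Lasso

Proposition 3 allows about $LV$ active variables, and a union bound over their supports would cost $L^2V$. To lose only one logarithm, we first thin the solution to about $V$ variables.

The first ingredient is a Cramér–Rao argument with a vector field adapted to the boundary of the orthant.

**Lemma 5.** Let $w$ have density proportional to $e^{-U}$ on $(0,\infty)^s$, where $U$ is quadratic with Hessian $G\succ0$. With $W=\operatorname{diag}(w)$,
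$$\operatorname{Cov}(w)\succeq\mathbb E(G+4W^{-2})^{-1}.$$

*Proof.* Fix $a\in\mathbb R^s$ and put
$$M=(G+4W^{-2})^{-1}=W(WGW+4I)^{-1}W,\qquad\zeta=Ma.$$
The field $\zeta$ is smooth on $\mathbb R^s$ with polynomially bounded derivatives. Write $\zeta'$ for its Jacobian. The $j$th components of both $\zeta$ and $\zeta'\zeta$ vanish on $\{w_j=0\}$. So integration by parts with either field produces no boundary terms.

Let $Y=\langle\nabla U,\zeta\rangle-\operatorname{div}\zeta$. Then $\mathbb E[Y\varphi]=\mathbb E\langle\zeta,\nabla\varphi\rangle$ for smooth $\varphi$ with polynomially bounded derivatives. In particular, $\mathbb EY=0$ and $\mathbb E[Y\langle a,w\rangle]=\mathbb E\,a^\top Ma$. Taking $\varphi=Y$ and then integrating by parts with $\zeta'\zeta$ gives
$$\mathbb EY^2=\mathbb E\big[\zeta^\top G\zeta+\langle\nabla U,\zeta'\zeta\rangle-\langle\zeta,\nabla\operatorname{div}\zeta\rangle\big]=\mathbb E\big[\zeta^\top G\zeta+\operatorname{tr}(\zeta'^2)\big].$$

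Differentiation gives $\zeta'=8M\operatorname{diag}(\zeta_j/w_j^3)$. Hence
$$W^{-1}\zeta'W=8(WGW+4I)^{-1}\operatorname{diag}(\zeta_j/w_j),$$
and $\operatorname{tr}(\zeta'^2)\le\|W^{-1}\zeta'W\|_F^2\le4\sum_j\zeta_j^2/w_j^2$. It follows that $\mathbb EY^2\le\mathbb E\,\zeta^\top M^{-1}\zeta=\mathbb E\,a^\top Ma$. Cauchy–Schwarz now gives $\operatorname{Var}\langle a,w\rangle\ge\mathbb E\,a^\top Ma$. ∎

The second ingredient combines the ideas of Carathéodory's theorem and Maurey's sparsification.

**Lemma 6.** Let $x_1,\dots,x_s$ have Gram matrix $B$, and put $\kappa=\operatorname{tr}[B(B+4I)^{-1}]$. There is $u\in[0,\infty)^s$ with
$$\|u\|_0\le40\kappa+17,\qquad\Big\|\sum_j(u_j-1)x_j\Big\|^2\le4s.$$

*Proof.* Let $\Pi$ project onto the eigenspaces of $\sum_jx_jx_j^\top$ with eigenvalues greater than 1. Its rank $\rho$ is at most $5\kappa$. The vectors $z_j=(I-\Pi)x_j$ satisfy $\sum_j\|z_j\|^2\le5\kappa$. Hence $\ell=\sum_j\|z_j\|$ satisfies $\ell^2\le5\kappa s$. Put $k=\lceil40\kappa+16\rceil\ge8(\rho+2)$.

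Start from $u=(1,\dots,1)$. We reduce the support of $u$ while preserving
$$u\ge0,\qquad\sum_j(u_j-1)\Pi x_j=0,\qquad\sum_ju_j\|z_j\|=\ell.$$
The current error is then $e=\sum_j(u_j-1)z_j$.

Suppose $\nu=\|u\|_0>k$. The set $\mathcal J=\{j:u_j>0,\ u_j\|z_j\|\le2\ell/\nu\}$ has at least $\nu/2$ elements. For $h\in\mathbb R^{\mathcal J}$ put $\Lambda h=\sum_jh_ju_jz_j$. Let $P$ be the orthogonal projection onto the subspace defined by
$$\sum_jh_ju_j\Pi x_j=0,\qquad\sum_jh_ju_j\|z_j\|=0,\qquad\langle\Lambda h,e\rangle=0.$$
Its codimension is at most $\rho+2\le|\mathcal J|/4$. So at least half of the indices in $\mathcal J$ have $P_{jj}\ge1/2$. Also $\|\Lambda P\|_F^2\le4|\mathcal J|\ell^2/\nu^2$. Therefore some column $P_j$ satisfies both $P_{jj}\ge1/2$ and $\|\Lambda P_j\|^2\le8\ell^2/\nu^2$.

Take $h=-P_j/P_{jj}$. Then $h_j=-1$ and $\|h\|^2=1/P_{jj}\le2$, so every $|h_i|\le1$. Replace $u_i$ by $u_i(1+h_i)$ for $i\in\mathcal J$. This preserves the three conditions and shrinks the support. It increases $\|e\|^2$ by $\|\Lambda h\|^2\le32\ell^2/\nu^2$.

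When the process stops, $\|u\|_0\le k$ and $\|e\|^2\le32\ell^2\sum_{\nu>k}\nu^{-2}\le32\ell^2/k\le4s$. ∎

**Proof of Theorem 2.** The first inequality follows from Theorem 1(a). For the second, Lemma 4 lets us assume $R\ge1/4$.

*Conditional law.* Let $Z_1,\dots,Z_{2p}$ be the columns of $X$ and their negatives. The normal cone of a face $F$ of $K$ is generated by those $Z_j$ with $\langle Z_j,\cdot\rangle=\lambda$ on $F$. Triangulate this pointed cone using these generators. This partitions it into relatively open cones
$$C_S=\Big\{\sum_{j\in S}w_jZ_j:w_j>0\Big\}$$
with linearly independent generators.

The sets $\operatorname{relint}F+C_S$ partition $\mathbb R^n$. On each of them, $r\in F$ and $f=\sum_{j\in S}w_jZ_j$. The weights $w_j/\lambda$ satisfy (6), so Proposition 3 applies with $s=|S|$.

On a cell of positive probability, $F$ and $C_S$ have orthogonal and complementary directions. The Gaussian density therefore factorizes. Conditionally on the cell, $w$ has the law in Lemma 5, where $G$ is the Gram matrix of $(Z_j)_{j\in S}$.

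Define $\kappa$ as in Lemma 6 for $x_j=w_jZ_j$, with $\kappa=0$ if $S$ is empty. Then $\kappa=\operatorname{tr}[G(G+4W^{-2})^{-1}]$. Lemma 5 and the law of total variance give
$$\mathbb E\kappa\le V.$$

*Thinning.* Lemma 6 yields a random vector $\tilde\beta$, with nonzero entries $\pm u_jw_j$, such that
$$\|\tilde\beta\|_0\le40\kappa+17,\qquad\|X\tilde\beta-f\|^2\le4s,\qquad r\in F_{\tilde\beta}.$$
The last property holds because thinning preserves signs. It implies $\operatorname{dist}(\varepsilon,F_{\tilde\beta})\le\|f-\mu\|$.

*Passing to a fixed comparator.* The set $F_\beta$ depends only on the sign vector $\pi$ of $\beta$. When $F_\pi$ is nonempty, put $g_\pi=\operatorname{dist}(\varepsilon,F_\pi)$ and $\delta_\pi=(\mathbb Eg_\pi-g_\pi)_+$. Since $g_\pi$ is 1-Lipschitz, the Gaussian Poincaré and concentration inequalities give
$$D(\pi)\le(\mathbb Eg_\pi)^2+1\le2g_\pi^2+2\delta_\pi^2+1,\qquad\mathbb Ee^{\delta_\pi^2/4}\le2.$$
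So $\Xi=\sum_\pi(2p)^{-\|\pi\|_0}e^{\delta_\pi^2/4}$ has mean at most $2e$. For all these $\pi$ simultaneously, $\delta_\pi^2\le4\log\Xi+4L\|\pi\|_0$.

Evaluate the deterministic objective of Theorem 2 at $\tilde\beta$. Its infimum is then almost surely at most
$$4\|f-\mu\|^2+8s+1+8\log\Xi+9L(40\kappa+17).$$
The mean of this expression is at most $4R+CL(V+1)\le C'LR$. ∎

**Proof of the Corollary.** Birgé and Massart [14] bound the risk in (i) by $C\inf_\beta\{\|X\beta-\mu\|^2+L\|\beta\|_0\}+C$. For (ii), the function $\operatorname{dist}^2(\cdot,cF_\beta)$ is convex, so (3) bounds the risk by $\inf_\beta\{\|X\beta-\mu\|^2+c^2D(\beta)\}$. Apply Theorem 2 in both cases. ∎

## 7. Proof of Theorem 3

In both examples we write vectors of $\mathbb R^n$ as $v=(v_0,v')$ with $v_0\in\mathbb R$.

### (a) The logarithm is necessary

Let $n=p+1$, $a=\sqrt{\log p}$ and $\rho=\frac p2\mathbb E(\varepsilon_1-a)_+$. Then $\rho/a\to\infty$. Set
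$$Xb=(\lambda\mathbf 1^\top b,\ b),\qquad\beta^0=(\rho/p)\mathbf 1,\qquad\mu=X\beta^0,$$
where $\lambda$ will be large.

*The limiting estimator.* Let $b^*$ be the projection of $\varepsilon'$ onto the simplex $\{b\ge0:\mathbf 1^\top b=\rho\}$. It is also the projection of $\varepsilon'+\beta^0$, and $b_j^*=(\varepsilon_j-t)_+$ for some threshold $t$.

Stein's identity gives $a\,\mathbb E(\varepsilon_1-a)_+^2\le2\,\mathbb E(\varepsilon_1-a)_+$. Hence $\nu:=p\,\mathbb E(\varepsilon_1-a)_+^2\le4\rho/a$. By Chebyshev's inequality, $\sum_{j\ge1}(\varepsilon_j-a)_+\ge\rho$ except on an event of probability at most $\nu/\rho^2=o(1)$. Outside that event, $t\ge a$. We always have $\|b^*\|\le\rho$ and $\langle\varepsilon',b^*\rangle\ge\langle\varepsilon',\beta^0\rangle$. Therefore
$$\mathbb E\|b^*-\beta^0\|^2\le\mathbb E\|b^*\|^2\le2\nu\le8\rho/a,\qquad\mathbb E\langle\varepsilon',b^*\rangle\ge(1-o(1))a\rho.\tag{9}$$

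*The risk.* Put $u(b)=\lambda(\mathbf 1^\top b-\rho)$, and let $b_-$ denote the negative part of $b$. Then
$$\lambda\|b\|_1=\lambda\rho+u(b)+2\lambda\|b_-\|_1.$$
Up to a constant, the Lasso objective is
$$\|\varepsilon'+\beta^0-b\|^2+(\varepsilon_0-1-u(b))^2+4\lambda\|b_-\|_1.$$
Comparison with $\beta^0$ bounds its minimum by $\|\varepsilon'\|^2+(\varepsilon_0-1)^2$. So as $\lambda\to\infty$, the loss is dominated by an integrable variable, and all cluster points of $\hat\beta$ lie in the simplex.

Comparison with $(1+(\varepsilon_0-1)/(\lambda\rho))b^*$ then shows that $\hat\beta\to b^*$ and $u(\hat\beta)\to\varepsilon_0-1$. Thus $R\to2+\mathbb E\|b^*-\beta^0\|^2$. For large $p$ we may fix $\lambda\ge7$ such that $R\le9\rho/a$.

*The oracle bound.* Every Gaussian variable $\zeta$ with standard deviation $\alpha$ satisfies $\alpha\le\mathbb E\zeta+14\,\mathbb E\zeta_-$. This is clear if $\mathbb E\zeta\ge\alpha$. Otherwise $\mathbb E\zeta_-\ge\alpha\,\mathbb E(\varepsilon_1-1)_+\ge\alpha/13$, while $\mathbb E\zeta+\mathbb E\zeta_-\ge0$.

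Let $b$ be affine in $\varepsilon$. Write $u=u(b)$ and $E_0=\mathbb E\|Xb-\mu\|^2\ge\mathbb Eu^2$. Since $\mathbb E\varepsilon_jb_j$ is at most the standard deviation of $b_j$,
$$\mathbb E\langle\varepsilon',b\rangle\le\rho+\mathbb Eu/\lambda+14\,\mathbb E\|b_-\|_1.$$
Taking $h=b^*-b$ in (5) gives
$$\Phi(b,\varepsilon)\ge2\langle\varepsilon',b^*-b\rangle+2u(1-\varepsilon_0)+4\lambda\|b_-\|_1-\|X(b^*-b)\|^2.$$
We also have $\mathbb E[2u(1-\lambda^{-1}-\varepsilon_0)]\ge-E_0-2$ and $\mathbb E\|X(b^*-b)\|^2\le2E_0+16\rho/a$. Using $\lambda\ge7$, we obtain
$$\mathbb E\Phi(b,\varepsilon)+3E_0\ge2\,\mathbb E\langle\varepsilon',b^*\rangle-2\rho-16\rho/a-2.$$
Since $\Phi\ge0$, (4) and (9) give $\mathcal O\ge a\rho/2\ge\frac1{18}R\log p$ for large $p$. ∎

### (b) Separation from earlier bounds

Let $n=q+1$ and
$$X=I,\qquad\Omega(\beta)^2=\beta_0^2+q\|\beta'\|^2,\qquad\lambda=2,\qquad\mu=(\sqrt q,0).$$
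Then $K=\{v:v_0^2+\|v'\|^2/q\le4\}$.

*The risk.* By (6), $r_0=y_0/(1+\hat\eta)$ and $f'=\hat\eta\,\varepsilon'/(q+\hat\eta)$. Since $|r_0|\le2$, we have $\mathbb E(f_0-\mu_0)^2\le10$. Put $\chi=\|\varepsilon'\|^2$.

If $\chi\le3q$ and $\hat\eta>0$, then $r_0^2\ge1$. This gives $\hat\eta\le|y_0|$ and $\|f'\|^2\le3y_0^2/q$. If $\chi>3q$, then $\|f'\|^2\le\chi\le3(\chi-q)^2/(4q)$. Hence $R\le10+6+3/2<18$, and Theorem 1 gives $\mathcal O\le C\log q$.

*The bounds (1) and (2).* The norm is Euclidean and diagonal, so its only allowed sets are the empty set and the full set. The empty set forces $\beta=0$, whose approximation error is $q$. For the full set, $\Gamma_S^2=q$. In (2), $F_\beta$ is a single point whenever $\beta\ne0$, so $D(\beta)\ge q+1$.

*General remainders.* Let $\tilde f$ and $\tilde r$ be the fit and residual for any data vector. Apply the assumed inequality with the signal $\tilde f+\tilde r-\varepsilon$. This gives
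$$B(\beta,\varepsilon)\ge2\langle\varepsilon-\tilde r,\tilde f-\beta\rangle-\|\tilde f-\beta\|^2.$$
Every $\beta$ is the fit of some data vector, so $B\ge0$.

With $\omega=\varepsilon'/\|\varepsilon'\|$, take
$$\tilde r=(\sqrt{15}/2,\ \sqrt q\,\omega/2),\qquad\tilde f=(\sqrt q,\ \omega/\sqrt{15}).$$
This pair is admissible, because $\tilde r\in\partial K$ and $\tilde f$ is an outer normal there.

Put $T=\|\beta-\mu\|^2+\mathbb EB(\beta,\varepsilon)\ge\|\beta-\mu\|^2$. Since $\mathbb E\omega=0$ and $\mathbb E\|\varepsilon'\|\ge\sqrt{2q/\pi}$,
$$T\ge\frac2{\sqrt{15}}\Big(\mathbb E\|\varepsilon'\|-\frac{\sqrt q}2\Big)-\sqrt{15}\,\|\beta-\mu\|-\frac1{15}\ge\frac{\sqrt q}7-4\sqrt T-\frac1{15}.$$
Finally, $4\sqrt T\le T+4$ gives $T\ge\sqrt q/14-3$. ∎

## References

1. S. van de Geer. Weakly decomposable regularization penalties and structured sparsity. *Scand. J. Statist.*, 2014. arXiv:1204.4813.
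2. V. Koltchinskii, K. Lounici, A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.*, 2011.
3. A. Dalalyan, M. Hebiri, J. Lederer. On the prediction performance of the Lasso. *Bernoulli*, 2017.
4. P. Bellec, G. Lecué, A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.*, 2018.
5. P. Bellec, A. Tsybakov. Bounds on the prediction error of penalized least squares estimators with convex penalty. arXiv:1609.06675.
6. T. D. Luu, J. Fadili, C. Chesneau. Sharp oracle inequalities for low-complexity priors. arXiv:1702.03166.
7. S. Oymak, B. Hassibi. Sharp MSE bounds for proximal denoising. *Found. Comput. Math.*, 2016. arXiv:1305.2714.
8. P. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.
9. S. van de Geer. On tight bounds for the Lasso. arXiv:1804.00989.
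10. G. Lecué, Z. Shang. Sharp convergence rate of the estimation error of LASSO via the Feature Space Decomposition method. arXiv:2610.30622.
11. S. Chatterjee. A new perspective on least squares under convex constraint. *Ann. Statist.*, 2014.
12. P. Bellec. Optimistic lower bounds for convex regularized least-squares. arXiv:1703.01332.
13. H. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.*, 1968; R. Pollack, M.-F. Roy. On the number of cells defined by a set of polynomials. *C. R. Acad. Sci. Paris*, 1993.
14. L. Birgé, P. Massart. Gaussian model selection. *J. Eur. Math. Soc.*, 2001.
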